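\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Sharp Stability for $K_{r+1}$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Clemen, Lavrov, Lidick\'y and Pfender proved that an $n$-vertex
$K_{r+1}$-free graph with at least $\ex(n,K_{r+1})-\alpha n^2$ edges is within
$\big(\frac{2r}{3\sqrt3}+30r^3\alpha^{1/6}\big)\alpha^{3/2}n^2$ edge deletions of
being $r$-partite, provided that $n\ge 3r^2$ and $\alpha\le 10^{-7}r^{-12}$. We give a
short proof which quotes only Tur\'an's theorem. It works for all $n$ and all
$\alpha\le 10^{-2}r^{-2}$, and it replaces $30r^3\alpha^{1/6}$ by $15r^2\alpha^{1/2}$,
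which is optimal up to an absolute constant factor.
\end{abstract}

\section{Introduction}

How far from bipartite can a triangle-free graph be? This question goes back to
Erd\H{o}s (see \cite{EFPS}). For $n$-vertex graphs with at least $n^2/5$ edges it was
answered by Erd\H{o}s, Gy\H{o}ri and Simonovits \cite{EGS}: the maximum is attained by
a blow-up of $C_5$. We consider the analogous question for $K_{r+1}$-free graphs whose
number of edges is close to the largest possible value $\ex(n,K_{r+1})$. Write $D_r(G)$
for the size of a smallest set of edges whose deletion leaves $G$ $r$-partite.

Suppose that $G$ is $K_{r+1}$-free, with $n$ vertices and at least $\ex(n,K_{r+1})-t$
edges. Tur\'an's theorem \cite{Turan} says that if $t=0$, then $G$ is the balanced
complete $r$-partite graph. Brouwer \cite{Brouwer} showed that $G$ is still $r$-partite
if $t\le\lfloor n/r\rfloor-2$ and $n\ge 2r+1$. F\"uredi \cite{Furedi} proved that
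$D_r(G)\le t$ for every $t$, and Roberts and Scott \cite{RS} obtained
$D_r(G)=O_r(t^{3/2}/n)$ when $t/n^2$ is small. The following theorem gives the best
possible leading constant.

\begin{theorem}[Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP}]
\label{thm:old}
Let $r\ge2$, $n\ge 3r^2$ and $0\le\alpha\le10^{-7}r^{-12}$. Every $n$-vertex
$K_{r+1}$-free graph $G$ with $e(G)\ge\ex(n,K_{r+1})-\alpha n^2$ satisfies
\[
D_r(G)\le\left(\frac{2r}{3\sqrt3}+30r^3\alpha^{1/6}\right)\alpha^{3/2}n^2 .
\]
\end{theorem}

Kor\'andi, Roberts and Scott \cite{KRS} later identified the extremal graphs for
sufficiently small $\alpha$, confirming a conjecture from \cite{BCLLP}. Their proof
takes $\alpha<r^{-60}$. It is longer than the one in \cite{BCLLP}, and uses the
Andr\'asfai--Erd\H{o}s--S\'os theorem, Brouwer's theorem and the Tutte--Berge formula.

Our aim is a simple proof of Theorem~\ref{thm:old}. It gives the following statement.

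\begin{theorem}
\label{thm:main}
Let $r\ge2$, $n\ge1$ and $0\le\alpha\le 10^{-2}r^{-2}$. Every $n$-vertex
$K_{r+1}$-free graph $G$ with $e(G)\ge\ex(n,K_{r+1})-\alpha n^2$ satisfies
\[
D_r(G)\le\left(\frac{2r}{3\sqrt3}+15r^2\alpha^{1/2}\right)\alpha^{3/2}n^2 .
\]
\end{theorem}

This contains Theorem~\ref{thm:old}, because the hypotheses are weaker and
$15r^2\alpha^{1/2}\le30r^3\alpha^{1/6}$.

We keep the two-stage plan of \cite{BCLLP}. First, a copy of $K_r$ is used to define
$r$ independent sets which cover all but a few vertices. Then each remaining vertex
joins the set in which it has the fewest neighbors. The use of the folklore
Lemma~\ref{lem:folklore}, and the one-variable maximization which produces the leading
constant, also come from there. The simplification is that each stage now rests on one
inequality.

In \cite{BCLLP} the first stage takes four lemmas: one starts from F\"uredi's theorem,
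estimates the class sizes, finds a clique among the vertices of large degree, and then
builds the independent sets. We choose the clique by Faudree's greedy rule
\cite{Faudree}, and bound the degree sum as Bollob\'as and Nikiforov \cite{BN} did when
they analyzed that rule. Keeping track of the slack, in the spirit of \cite{Furedi},
gives \eqref{eq:greedy}, which controls the class sizes and the remaining vertices at
once. In the second stage, \cite{BCLLP} splits the remaining vertices into two types by
a degree threshold involving $\alpha^{1/3}$, and estimates the types separately with
the help of a bound on the maximum degree. Inequality \eqref{eq:key} treats all of them
alike, and this is also why the error term improves. Neither F\"uredi's nor Brouwer's
theorem is needed.

The construction from \cite{BCLLP} shows that the new error term has the right order
in both $r$ and $\alpha$.

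\begin{theorem}
\label{thm:example}
Let $r\ge2$ and $\alpha_0>0$. For infinitely many $n$ there are $\alpha\in(0,\alpha_0]$
and an $n$-vertex $K_{r+1}$-free graph $G$ with $e(G)\ge\ex(n,K_{r+1})-\alpha n^2$ and
\[
D_r(G)\ge\left(\frac{2r}{3\sqrt3}+\frac29r^2\alpha^{1/2}\right)\alpha^{3/2}n^2 .
\]
\end{theorem}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. The
separate calculation behind Theorem~\ref{thm:example} is in Section~\ref{sec:example}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $G$ be as in the theorem, and put
\[
t=\alpha n^2,\qquad \eps=r\sqrt\alpha=\frac{r\sqrt t}{n}\le\frac1{10},\qquad
c=\frac{2}{3\sqrt3}.
\]
If $t<1$, then $e(G)=\ex(n,K_{r+1})$, and $G$ is $r$-partite by Tur\'an's theorem. So
assume that $t\ge1$. Note that an $r$-partite graph on $n$ vertices is $K_{r+1}$-free,
and so has at most $\ex(n,K_{r+1})$ edges.

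\begin{lemma}
\label{lem:greedy}
The vertices of $G$ can be partitioned into a set $X$ of size at most
$k:=3\eps\sqrt t$ and independent sets $X_1,\dots,X_r$, each of size at least
$q:=(1-3\eps)n/r$.
\end{lemma}

\begin{proof}
Choose vertices $x_1,x_2,\dots$ for as long as possible, where $x_i$ has the largest
degree in $G$ among the common neighbors of $x_1,\dots,x_{i-1}$ (among all vertices if
$i=1$). They form a maximal clique, so there are at most $r$ of them. Put each vertex
$v$ into $V_i$, where $i$ is the first index with $v\notin N(x_i)$. Let $S_i$ be the
set of non-neighbors of $x_i$ outside $V_i$. If $i\le r$ and $x_i$ does not exist, let
$V_i=S_i=\emptyset$.

Every $v\in V_i$ was a candidate for $x_i$, so $\deg(v)\le\deg(x_i)=n-|V_i|-|S_i|$. Let
$K$ be the complete $r$-partite graph with classes $V_1,\dots,V_r$. Summing over all
vertices gives
\begin{equation}
\label{eq:greedy}
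\ex(n,K_{r+1})-t\;\le\; e(G)\;\le\; e(K)-\frac12\sum_{i=1}^r|V_i||S_i| .
\end{equation}

Let $p$ and $p+d$ be the sizes of a smallest and a largest class. Moving
$\lfloor d/2\rfloor$ vertices from the latter to the former increases $e(K)$ by
$\lfloor d/2\rfloor\lceil d/2\rceil\ge(d^2-1)/4$. By \eqref{eq:greedy} this gain is at
most $t$. Hence $d^2\le4t+1\le5t$, and
\[
p\ge\frac nr-\sqrt{5t}=(1-\sqrt5\,\eps)\frac nr\ge\frac{2n}{3r}.
\]
In particular all of $x_1,\dots,x_r$ exist.

Let $X=S_1\cup\dots\cup S_r$ and $X_i=V_i\setminus X$. By \eqref{eq:greedy} we have
$p|X|\le\sum_i|V_i||S_i|\le2t$. So $|X|\le3rt/n=k$ and
$|X_i|\ge p-k\ge(1-\sqrt5\,\eps-3\eps^2)n/r\ge q$. Finally, every vertex of $X_i$ is
adjacent to all $x_j$ with $j\ne i$, so an edge inside $X_i$ would complete a $K_{r+1}$.
\end{proof}

The next fact and its proof are standard; see for instance \cite[Lemma~2.3]{KRS}.

\begin{lemma}[folklore]
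\label{lem:folklore}
Let $Y_1,\dots,Y_r$ be disjoint vertex sets with $|Y_1|\le\dots\le|Y_r|$ whose union
contains no $K_r$. Then there are at least $|Y_1||Y_2|$ non-edges between distinct
sets $Y_i$.
\end{lemma}

\begin{proof}
We may assume $Y_1\ne\emptyset$. Pick one vertex from each set, uniformly and
independently. Some non-edge is always picked, and any given one is picked with
probability at most $1/(|Y_1||Y_2|)$.
\end{proof}

We now distribute the vertices of $X$ among $X_1,\dots,X_r$.

\begin{lemma}
\label{lem:insert}
With $T=t+\frac32k^2$, we have
\[
D_r(G)\le\frac{cT^{3/2}+kT}{q}+\frac{k^2}{2}.
\]
\end{lemma}

\begin{proof}
Write the number of non-edges between distinct sets $X_i$ as $y^2$, where $y\ge0$. For
$v\in X$, list $X_1,\dots,X_r$ in non-decreasing order of the number of neighbors of
$v$ they contain. Say that $v$ has $a_v$ neighbors in the first set, and $b_v$
neighbors and $f_v$ non-neighbors in the second. Since $N(v)$ contains no $K_r$,
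Lemma~\ref{lem:folklore} applied to the sets $N(v)\cap X_i$ gives
$a_v^2\le a_vb_v\le y^2$. As $q\le f_v+b_v$, it follows that
\begin{equation}
\label{eq:key}
q\,a_v\;\le\; a_vf_v+a_vb_v\;\le\; y\,(f_v+y).
\end{equation}

Add every $v\in X$ to the first set on its list, and let $A=\sum_{v\in X}a_v\le ky$ and
$F=\sum_{v\in X}f_v$. The resulting $r$-partition of $V(G)$ has at most $A+k^2/2$ edges
inside its classes, so $D_r(G)\le A+k^2/2$. It has at least $y^2+F$ non-edges between
its classes: $y^2$ which avoid $X$, and $F$ with exactly one end in $X$. Therefore
\[
\ex(n,K_{r+1})-t\le e(G)\le\ex(n,K_{r+1})-(y^2+F)+ky+\frac{k^2}{2}.
\]
With $z=|y-k|$, this rearranges to $F+ky\le T-z^2$. Summing \eqref{eq:key} over
$v\in X$, we get
\[
qA\le y\,(F+ky)\le(z+k)(T-z^2)\le cT^{3/2}+kT,
\]
because the maximum of $z(T-z^2)$ over $z\ge0$ is $cT^{3/2}$, attained at $z^2=T/3$.
\end{proof}

It remains to substitute $k=3\eps\sqrt t$ and $q=(1-3\eps)\sqrt t/\eps$. We have
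$kT\le3\eps T^{3/2}$, and $\eps\le1/10$ gives
\[
\Big(\frac Tt\Big)^{3/2}\le\Big(1+\frac{27}{2}\eps^2\Big)^2\le1+3\eps,\qquad
\frac{1+3\eps}{1-3\eps}\le1+9\eps,\qquad c+3\eps\le0.7 .
\]
So Lemma~\ref{lem:insert} yields
\[
D_r(G)\le\Big((c+3\eps)(1+9\eps)+\frac92\eps\Big)\eps t\le(c+15\eps)\,\eps t
=\left(\frac{2r}{3\sqrt3}+15r^2\alpha^{1/2}\right)\alpha^{3/2}n^2 .
\]
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:old}. \qed

\section{Sharpness Example}
\label{sec:example}

We use the construction from \cite[Section~3]{BCLLP}, with integer class sizes, and
keep the second-order term.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take positive integers $x$ and $\ell$, and let $y=\ell x$ and $w=2\ell y$, so that
$xw=2y^2$. Let $L$ be the join of $C_5$ and $K_{r-2}$. Form $G$ by replacing the
vertices of $L$ by independent sets and its edges by complete bipartite graphs. The
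sets along the cycle have sizes $y,x,y,w-y,w-y$ in this order, and the other $r-2$ sets
have size $w$. Then $G$ is $K_{r+1}$-free and has $n=rw+x$ vertices.

Picking a random vertex from each set gives a copy of $L$, which is not $r$-partite.
Since $x\le y\le w-y$, any given edge lies in this copy with probability at most
$1/(xy)$. Hence $D_r(G)\ge xy$.

Without the set of size $x$, the graph $G$ is a complete $r$-partite graph with classes
of size $w$ from which $y^2$ edges have been deleted. Thus
$e(G)=\binom r2w^2-y^2+x\big((r-2)w+2y\big)$. Tur\'an's theorem gives
$\ex(n,K_{r+1})\le\frac{r-1}{2r}(rw+x)^2$, so
\[
\ex(n,K_{r+1})-e(G)\le xw+y^2-2xy+\frac{x^2}{2}\le3y^2\Big(1-\frac1{2\ell}\Big)=:t .
\]
Let $\alpha=t/n^2$. Then $0<\alpha\le3/(4r^2\ell^2)$, which is at most $\alpha_0$ for
large $\ell$. Using $r/n\le1/w$, we conclude that
\[
\frac{2r}{3\sqrt3}\,\alpha^{3/2}n^2+\frac29r^2\alpha^2n^2
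\le\frac{2y^3}{w}\Big(1-\frac1{2\ell}\Big)+\frac{2y^4}{w^2}
=\Big(xy-\frac{x^2}{2}\Big)+\frac{x^2}{2}\le D_r(G). \qedhere
\]
\end{proof}

\end{document}
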